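\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

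\begin{document}
\title{Regular variation of BEKK-GARCH processes with arbitrary coefficient matrices: A duality approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study BEKK-GARCH processes of any dimension and order, driven by Gaussian, Student or other normal variance mixture noise. We give a necessary and sufficient condition for strict stationarity. With no structural restriction on the coefficient matrices, we show that every linear combination of the components is regularly varying, outside an explicit degenerate case, and we identify its tail index. The slowly varying factor is bounded by a power of the logarithm with an optimal exponent, and we characterize when it has a finite limit. In dimension three it need not be comparable to any power of the logarithm.
\end{abstract}

\section{Introduction}
This paper describes the tails of the stationary solution to the BEKK model of Engle and Kroner (1995). For $X_t\in\R^d$ the model reads
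\begin{align}
X_t&=H_t^{1/2}Z_t,\label{eq:m1}\\
H_t&=C+\sum_{i=1}^q\sum_{j=1}^l\big(A_{ij}X_{t-i}X_{t-i}'A_{ij}'+B_{ij}H_{t-i}B_{ij}'\big),\label{eq:m2}
\end{align}
where $C$ is positive definite and the $A_{ij},B_{ij}$ are arbitrary real $d\times d$ matrices. The $Z_t$ are i.i.d., and $Z_t$ is independent of $H_t$ and of the past. We assume that $Z_t=R_tN_t$, where $N_t\sim N(0,I)$ is independent of the scalar $R_t>0$ and $\E R_t^{\eps_0}<\infty$ for some $\eps_0>0$. This covers Gaussian and multivariate Student noise.

Matsui and Pedersen (2019) (MP henceforth) treat Gaussian noise with all $B_{ij}=0$. The process then solves a stochastic recurrence equation (SRE). They prove that the components have power tails for certain diagonalizable families of matrices, for $2\times2$ triangular families with distinct indices, and under irreducibility and contraction conditions. They leave open equal indices, triangular families in higher dimension, and models with lagged $H_t$ or non-Gaussian noise.

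We prove regular variation in all of these cases, for the noise described above. There are two main ingredients. The first is a dual Markov chain, which replaces the SRE when lagged $H_t$ are present. The second is a slow change of scale in the Gaussian variables, which shows that the tail is nearly log-convex in $\log x$. Rough bounds on the tail then imply regular variation, and no renewal theorem is needed.

Section \ref{sec:dual} introduces the dual chain and settles stationarity. Section \ref{sec:results} reviews earlier work and states the main theorem. Section \ref{sec:prelim} collects preliminary estimates. Regular variation is proved in Section \ref{sec:rv}, and the slowly varying factor is studied in Section \ref{sec:L}. Section \ref{sec:ex} gives examples and Section \ref{sec:end} concludes. Two proofs are placed in the Appendix.

We close with notation. The Euclidean norm is $|\cdot|$ and the standard basis is $(e_a)$. For a positive semidefinite (psd) matrix $S$ we put
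\[
\|S\|=(\tr S)^{1/2},
\]
so that $\|\lambda^2S\|=\lambda\|S\|$ and $\tr(SY)\le\|S\|^2\|Y\|^2$. Matrix inequalities refer to the psd order. The letters $c,K$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Kg$. We write $X,H,R,N$ for generic copies of $X_t,H_t,R_t,N_t$.

\section{The BEKK process and its dual chain}\label{sec:dual}
We first reduce the model to order one. Write \eqref{eq:m2} as $H_t=C+\sum_i(\cA_i(X_{t-i}X_{t-i}')+\cB_i(H_{t-i}))$ and set, for $1\le i\le q$,
\[
S^i_t=\frac{q-i+1}{q}\,C+\sum_{k=i}^q\big(\cA_k(X_{t+i-1-k}X_{t+i-1-k}')+\cB_k(H_{t+i-1-k})\big).
\]
Then $S_t^1=H_t$ and $S^i_{t+1}=C/q+\cA_i(X_tX_t')+\cB_i(S^1_t)+S^{i+1}_t$, with $S^{q+1}_t=0$. Hence $\operatorname{diag}(S_t^1,\dots,S_t^q)$ follows a BEKK model of order one on $\R^{dq}$ with a positive definite intercept, and $X_t$ is the first block of its observation. Given the past and $R_t$, we have $X_t\sim N(0,R_t^2H_t)$, so linear changes of coordinates preserve the class of models. We may therefore assume that $q=1$ and $C=I$:
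\begin{equation}\label{eq:model}
H_{t+1}=I+\cA(X_tX_t')+\cB(H_t),\qquad \cA(S)=\sum_jA_jSA_j',\quad \cB(S)=\sum_jB_jSB_j'.
\end{equation}
Let $(G_n)$ be the chain obtained from \eqref{eq:m1} and \eqref{eq:model} by deleting the intercept $I$. With $\cA^*(Y)=\sum_jA_j'YA_j$ and $\cB^*(Y)=\sum_jB_j'YB_j$, define the \emph{dual chain} on psd matrices by
\begin{equation}\label{eq:dual}
Y_{n+1}=\cB^*(Y_n)+\zeta_{n+1}\zeta_{n+1}',\qquad \zeta_{n+1}=\cA^*(Y_n)^{1/2}Z_{n+1}.
\end{equation}
We write $\P_Y$ for its law when $Y_0=Y$. Multiplying $Y_0$ by a positive constant multiplies the whole path by that constant. Moreover $\|Y_{n+1}\|\le\xi_{n+1}\|Y_n\|$ with $\xi_n=K(1+|Z_n|)$. Put
\[
\sigma^2=\sum_{n\ge0}\|Y_n\|^2,\qquad \cM=\sup_n\|Y_n\|\le\sigma .
\]

\begin{lemma}\label{lem:dual}
If $G_0=H_0=S$ and $Y_0=Y$, then
\[
\tr(G_nY)\eqd\tr(SY_n),\qquad \tr(H_nY)\eqd\sum_{i<n}\|Y_i\|^2+\tr(SY_n).
\]
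\end{lemma}
\begin{proof}
For $n=1$, the two sides of the first identity are $\tr(S\cB^*(Y))$ plus a quadratic form in $Z$, with matrices $S^{1/2}\cA^*(Y)S^{1/2}$ and $\cA^*(Y)^{1/2}S\cA^*(Y)^{1/2}$ respectively. These have the same eigenvalues, and $Z$ is rotation invariant, so the laws agree. The intercept adds $\|Y\|^2$. For general $n$ take the chains independent. By the case $n=1$, the laws of $\tr(G_{n-j}Y_j)$ and of $\sum_{i<j}\|Y_i\|^2+\tr(H_{n-j}Y_j)$ do not depend on $j$.
\end{proof}

For $s>0$ let $u_n(s)=\E_I\|Y_n\|^s$. With $G_0=I$, the lemma gives $u_n(s)=\E\|G_n\|^s$ and
\begin{equation}\label{eq:mono}
\E_Y\|Y_n\|^s=\E\tr(G_nY)^{s/2}\le\|Y\|^su_n(s).
\end{equation}
In particular, the left side increases with $Y$, and $u_{n+m}\le u_nu_m$. When $\E R^s<\infty$ we may thus define the log-convex function
\[
\kappa(s)=\lim_nu_n(s)^{1/n}=\inf_nu_n(s)^{1/n}.
\]
In the Gaussian ARCH case let $M_n=\sum_jg_{j,n}A_j$ with i.i.d.\ standard normal $g_{j,n}$. The chain started at $vv'$ can then be realized as $\zeta_n\zeta_n'$ with $\zeta_n=M_n'\cdots M_1'v$. So in this case $\kappa$ is the moment function of Kesten (1973).

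\begin{lemma}\label{lem:occ}
Suppose that $\sigma$ is tight under $\P_Y$, uniformly in $\|Y\|\le1$. Then, uniformly in $Y$ and $z>0$,
\begin{equation}\label{eq:occ}
\sum_n\P_Y(z<\|Y_n\|\le2z)\le K\,\P_Y(\cM>z).
\end{equation}
If $\E R^p<\infty$ and $\tau\ge1$ is a stopping time with $\|Y_n\|\le z$ for all $n<\tau$, then
\begin{equation}\label{eq:over}
\E_Y[\|Y_\tau\|^p;\tau<\infty]\le Kz^p\sum_{j\ge1}2^{-jp}\,\P_Y(\cM>2^{-j}z).
\end{equation}
\end{lemma}
\begin{proof}
The number of $n$ with $\|Y_n\|>z$ is at most $\sigma^2/z^2$. From any state with $\|Y\|\le2z$, this is at most a constant with probability at least $1/2$. By the strong Markov property, the number of visits to $(z,2z]$ has a geometric tail given that there is one visit. This proves \eqref{eq:occ}. The left side of \eqref{eq:over} is at most $\E\xi_1^p\sum_n\E_Y[\|Y_n\|^p;\|Y_n\|\le z]$. Split $(0,z]$ dyadically and apply \eqref{eq:occ}.
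\end{proof}

\begin{theorem}\label{thm:stat}
The model has a strictly stationary solution if and only if
\[
\gamma:=\inf_nn^{-1}\E_I\log\|Y_n\|<0,
\]
or equivalently, $\kappa(s)<1$ for some $s>0$. The solution is then unique in law and ergodic, and for every psd $Y$, the variable $\tr(HY)$ has the law of $\sigma^2$ under $\P_Y$.
\end{theorem}
\begin{proof}
The two conditions are equivalent because $s^{-1}\log u_n(s)$ decreases to $\E_I\log\|Y_n\|$ as $s\downarrow0$. If they hold, then $\sigma<\infty$ and $Y_n\to0$ almost surely. By Lemma \ref{lem:dual}, $\tr(H_nY)$ converges in law to $\sigma^2$ for every initial value. So $(H_n)$ is tight, and its Laplace transform converges to a limit that does not depend on $H_0$. As the chain is Feller, it has exactly one invariant law. This also gives ergodicity.

Conversely, suppose that a stationary solution exists. By Lemma \ref{lem:dual}, $\sigma$ is stochastically bounded by $\|Y\|\|H\|$ under $\P_Y$. So $Y_n\to0$ and Lemma \ref{lem:occ} applies. Let $g(x)=\P_I(\cM>x)$. For $x\ge\|I\|$ and $\lambda>1$, stop the chain when $\|Y_n\|$ first exceeds $x$. Then \eqref{eq:over} gives
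\[
g(\lambda^2x)\le K\lambda^{-\eps_0}\sum_{j\ge1}2^{-j\eps_0}g(2^{-j}x)+g(x)\P(\|H\|>\lambda).
\]
If $g(z)\le az^{-s}$ on $(0,x]$ with $s\le\eps_0/2$, the right side is at most $ax^{-s}/2$ for a large $\lambda$ that does not depend on $a,s,x$. Fix this $\lambda$, take $s$ so small that $\lambda^{2s}\le2$, and take $a$ so that the bound holds on $(0,\lambda^2\|I\|]$. By induction it holds on $(0,\infty)$. Hence $\E_I\cM^{s/2}<\infty$. Dominated convergence gives $u_n(s/2)\to0$, so $\kappa(s/2)<1$.
\end{proof}

For $d=1$ this is the condition of Nelson (1990). Boussama et al.\ (2011) give a sufficient second-moment condition in any dimension, for a wider class of noise. From now on the process is assumed stationary.

\section{Existing results and our contributions}\label{sec:results}
Apart from cases that reduce to univariate GARCH, the tail results we know of concern ARCH models. They rest on extensions of the SRE theory of Kesten (1973) and Goldie (1991), and fall into three groups.
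\begin{enumerate}[(a)]
\item \emph{Density, similarity, or strong irreducibility and contraction conditions.} Pedersen and Wintenberger (2018) and MP (Theorem 7.2) obtain multivariate regular variation from results of Alsmeyer and Mentemeier (2012), Buraczewski et al.\ (2009) and Guivarc'h and Le Page (2016).
\item \emph{Diagonalizable matrices.} MP (Theorems 5.3 and 5.8) obtain power tails under restrictions on ties between indices. Joint extremes for diagonal SREs are described by Mentemeier and Wintenberger (2022), Damek (2021) and Damek and Mentemeier (2025).
\item \emph{Triangular matrices.} Distinct indices are treated by Damek et al.\ (2019) and MP (Theorem 6.1) for $d=2$, and by Matsui and \'Swi\k{a}tkowski (2018) for nonnegative coefficients in any dimension. For $d=2$ with equal indices, Damek and Zienkiewicz (2018) and Damek and Matsui (2021) find the extra factors $\log x$, $(\log x)^{\alpha/2}$ and $(\log x)^\alpha$. For ties in higher dimension, Damek and Matsui report only rough bounds for nonnegative coefficients. Matsui and \'Swi\k{a}tkowski conjecture that the components remain regularly varying.
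\end{enumerate}
The SRE papers allow more general laws of the random coefficients than the BEKK model produces. Our result is confined to the BEKK model, but it allows any matrices.

Call a subspace $V$ \emph{invariant} if $A_j'V\subset V$ and $B_j'V\subset V$ for all $j$. Let $V(y)$ be the smallest invariant subspace containing $y$. If $V$ is invariant, the orthogonal projection $X^V_t$ of $X_t$ on $V$ is again a BEKK process. Its dual chain is \eqref{eq:dual} started from a matrix with range in $V$. In this section $u_n$ and $\kappa$ refer to this restricted model.

Choose a maximal chain of invariant subspaces of $V$. In an adapted orthonormal basis, the restricted matrices are block triangular. Each family of diagonal blocks is \emph{irreducible}, meaning that it has no nontrivial invariant subspace. Let $\kappa_i$ be the function $\kappa$ of the $i$th family. We show in Lemma \ref{lem:mom} that $\kappa=\max_i\kappa_i$.

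\begin{assumption}\label{ass}
There is $\alpha>0$ with $\kappa(\alpha)=1$, and $\E R^p<\infty$ for some $p>\alpha$.
\end{assumption}

By stationarity and log-convexity, $\kappa<1$ on $(0,\alpha)$. So $\alpha$ is the smallest of the positive roots of the equations $\kappa_i(s)=1$. Call block $i$ \emph{critical} if $\kappa_i(\alpha)=1$, and let $r\ge1$ be the number of critical blocks. By the Jordan--H\"older theorem, $r$ does not depend on the chain chosen.

For Gaussian and Student noise, the assumption excludes only the case with no feedback from $X$. The following is proved in the Appendix.

\begin{proposition}\label{prop:exist}
Let $s_\infty=\sup\{s:\E R^s<\infty\}$, and suppose that $s_\infty=\infty$ or $\E R^{s_\infty}=\infty$. If some diagonal block of some $A_j$ on $V$ is nonzero, then Assumption \ref{ass} holds. Otherwise $\E|X^V|^s<\infty$ for all $0<s<s_\infty$.
\end{proposition}

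\begin{theorem}\label{thm:main}
Let $V$ be an invariant subspace satisfying Assumption \ref{ass}. Define $L$ by
\[
\P(y'X>x)=\P(y'X<-x)=x^{-\alpha}L(x),
\]
where $y$ is any vector with $V(y)=V$, or else by $\P(|X^V|>x)=x^{-\alpha}L(x)$. Then:
\begin{enumerate}[(i)]
\item $L$ is slowly varying.
\item With $\beta=(r-1)\max(1,\alpha)$, we have $c\le L(x)\le K(\log x)^\beta$ for large $x$.
\item $L(x)$ has a limit in $(0,\infty]$. If the limit is finite, then $X^V$ is multivariate regularly varying: $x^\alpha\P(X^V/x\in\cdot)$ converges to a nonzero measure, on its continuity sets bounded away from the origin.
\item For large $x$,
\[
c\sum_{n\le c\log x}u_n(\alpha)\le\int_1^x\frac{L(z)}{z}\,dz\le K\sum_{n\le K\log x}u_n(\alpha).
\]
In particular, the limit in (iii) is finite if and only if $\sup_nn^{-1}\sum_{k\le n}u_k(\alpha)<\infty$.
\end{enumerate}
\end{theorem}

Section \ref{sec:ex} shows that $\beta$ is optimal for all $r$ and $\alpha$. It also shows that (i) cannot be sharpened to $L(x)\asymp(\log x)^b$ for some $b$.

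\begin{corollary}\label{cor}
If $V$ is a sum of invariant subspaces $V_k$, each having at most one block with $\kappa_i(\alpha)=1$, then $L$ has a finite positive limit and $X^V$ is multivariate regularly varying.
\end{corollary}
\begin{proof}
We have $|X^V|\le K\sum_k|X^{V_k}|$. Each term either has a finite moment of order $\alpha$ or, by (ii), has tail $O(x^{-\alpha})$. Now apply (iii).
\end{proof}

\begin{remark}
For $q>1$ the blocks are those of the stacked model. Suppose that the original family $\{A_{ij},B_{ij}\}$ is irreducible. An invariant subspace of $\R^{dq}$ that contains a nonzero vector $(v,0,\dots,0)$ is then all of $\R^{dq}$. On any other invariant subspace only the nilpotent shifts act, so $r=1$. Corollary \ref{cor} thus covers all irreducible families, with no invertibility or contraction condition. For $q=1$ it also covers all simultaneously diagonalizable families, and all triangular families with a single critical block. It contains the tail theorems of MP, except for their formulas for the constants.
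\end{remark}

Some of our tools are familiar. Passing to transposed products goes back to Kesten (1973), and two-sided moment bounds under irreducibility appear in Guivarc'h and Le Page (2016). Damek and Matsui (2021) relate logarithmic factors to moments of products of length about $\log x$, using the change of measure that we use in Example \ref{ex:nolog}.

\section{Preliminaries}\label{sec:prelim}
In the proof of Theorem \ref{thm:main} we replace $X$ by $X^V$, so that $V=\R^d$. We fix $p>\alpha$ with $\E R^p<\infty$. We will use Breiman's lemma: if $\P(\eta>x)$ is regularly varying with index $-\alpha$ and $\eta\ge0$ is independent of $R$, then $\P(R\eta>x)\sim\E R^\alpha\,\P(\eta>x)$. See Buraczewski et al.\ (2016, Lemma B.5.1).

\subsection{Moments and rough bounds}
Lemma \ref{lem:reach} and Lemma \ref{lem:mom}(a) hold for any $s$ with $\E R^s<\infty$. They need neither stationarity nor Assumption \ref{ass}.

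\begin{lemma}\label{lem:reach}
Let $\mathcal Y$ be a compact set of psd matrices, none of which has its range in a proper invariant subspace. Then, uniformly in $Y\in\mathcal Y$, psd $S\ne0$ and $n$,
\[
\sum_{j<d}\P_Y\big(\tr(SY_j)>c\|S\|^2\big)\ge c,\qquad \E_Y\|Y_n\|^s\ge c\,u_n(s).
\]
\end{lemma}
\begin{proof}
Given $R_1,\dots,R_j$, the mean of $Y_j$ is $(\cB^*+R_j^2\cA^*)\cdots(\cB^*+R_1^2\cA^*)(Y)$. Its range is spanned by the images of the range of $Y$ under all products of $j$ matrices $A_i',B_i'$. For $j<d$ these ranges together span $\R^d$. So $\P_Y(\tr(SY_j)>0)>0$ for some $j<d$. Since $\P_Y(\tr(SY_j)>c)$ is lower semicontinuous in $(S,Y)$, compactness gives the first bound. Taking $S=G_n$, we get $\sum_{j<d}\E_Y\|Y_{n+j}\|^s\ge cu_n(s)$. Finally, $\E_Y\|Y_{n+j}\|^s\le u_j(s)\E_Y\|Y_n\|^s$.
\end{proof}

\begin{lemma}\label{lem:mom}
\begin{enumerate}[(a)]
\item $\kappa(s)=\max_i\kappa_i(s)$.
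\item $1\le u_n(\alpha)\le K(n+1)^\beta$.
\item If the smallest nonzero subspace of the chain gives a critical block, then for $Y\le I$, $m\ge1$ and $z>0$ we have $\P_Y(\max_{n\le m}\|Y_n\|>z)\le Km^\beta z^{-\alpha}$.
\end{enumerate}
\end{lemma}
The proof is in the Appendix. We also note that $u_n(\alpha/2)\le K\rho^n$ for some $\rho<1$, and that $u_n(p)\le K^{n+1}$.

\begin{lemma}\label{lem:rough}
Let $t=\log x$ and $s=\alpha-1/t$. For large $x$,
\[
\E\|H\|^s\le t^K,\qquad \P(\|H\|>x)\ge x^{-\alpha}t^{-K}.
\]
\end{lemma}
\begin{proof}
Under $\P_I$ we have $\sigma\eqd\|H\|$. H\"older's inequality between $\alpha/2$ and $\alpha$ gives $u_n(s)\le K(n+1)^\beta e^{-cn/t}$. Since $\sigma\le\sum_n\|Y_n\|$, the first bound follows by Minkowski's inequality, or by subadditivity if $s<1$.

For the second, let $\tau$ be the first $n$ with $\|Y_n\|>x$. Take $m=O(t)$ with $x^{\alpha/2}u_m(\alpha/2)\le1/2$. Splitting according to whether $\tau>m$, we get
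\[
1\le u_m(\alpha)\le\tfrac12+\max_{n\le m}u_n(\alpha)\;\E_I[\|Y_\tau\|^\alpha;\tau\le m].
\]
So the last expectation is at least $t^{-K}$. For any $\lambda>1$ it is at most
\[
(\lambda x)^\alpha\P_I(\tau<\infty)+\E[\xi_1^\alpha;\xi_1>\lambda]\sum_{n<m}u_n(\alpha)\le(\lambda x)^\alpha\P(\|H\|>x)+\lambda^{\alpha-p}t^K.
\]
Choose $\lambda$ to be a large power of $t$.
\end{proof}

Let $N$ be independent of $H$, and put
\[
T(x)=\P(|H^{1/2}N|>x),\qquad \Theta=\|H\|\,|N|.
\]
Projecting on a top eigenvector of $H$ shows that
\begin{equation}\label{eq:T}
c\,\P(\|H\|>x)\le T(x)\le\P(\Theta>x)\le d\,T(x/d).
\end{equation}

\subsection{A vector form of the duality}
Let $\cK$ be the cone of psd matrices on $\R^d\otimes\R^d$, viewed as $d\times d$ arrays of $d\times d$ blocks $Y^{ab}$. The \emph{array chain} is the dual chain on $\cK$ for the matrices $I\otimes A_j$, $I\otimes B_j$, with the same law of $R$. For $w\in\R^d$ put $Y^w=\sum_{a,b}w_aw_bY^{ab}$. Linear images of Gaussian vectors are Gaussian, so $(Y_n^w)$ is a dual chain \eqref{eq:dual} with respect to the filtration of the array chain. Since $\|Y\|^2=\sum_a\|Y^{aa}\|^2$, Lemma \ref{lem:occ} applies to the array chain, and $\E_Y\|Y_n\|^s\le K\|Y\|^su_n(s)$.

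For a psd $d\times d$ matrix $S$, let $\pair SY$ be the psd matrix with entries $\tr(SY^{ab})$. Define
\[
\cX(Y)=\pair HY^{1/2}N,\qquad\text{so that}\quad|\cX(Y)|\le\|Y\|\,\Theta .
\]
Here $(H,N)$ is always independent of the chain. For $Y_*\in\cK$ with blocks $Y_*^{ab}=e_ae_b'$, we have $\cX(Y_*)=H^{1/2}N$. By \eqref{eq:mono}, $\E_{Y_*}\|Y_n\|^s\asymp u_n(s)$.

\begin{lemma}\label{lem:vec}
Let $\tau$ be a stopping time of the array chain started at $Y$, and put $Y_\infty=0$. With $N^\circ$ an independent standard normal vector,
\[
\cX(Y)\eqd\cX(Y_\tau)+\Big(\sum_{n<\tau}\pair I{Y_n}\Big)^{1/2}N^\circ .
\]
The last term has norm at most $\sigma_\tau|N^\circ|$, where $\sigma_\tau^2=\sum_{n<\tau}\|Y_n\|^2$.
\end{lemma}
\begin{proof}
The inner product of the right side with $w$ is conditionally centered Gaussian with variance $\sum_{n<\tau}\|Y^w_n\|^2+\tr(HY_\tau^w)$. By Theorem \ref{thm:stat} and the strong Markov property, this variance has the law of $\tr(HY^w)$. Apply the Cram\'er--Wold device.
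\end{proof}

A \emph{test function} is a Lipschitz map $f:\R^d\to[0,1]$ that vanishes on some ball $\{|v|\le2\delta_f\}$. For $0<\eps\le\delta_f$ it satisfies
\begin{equation}\label{eq:lip}
|f(v)-f(w)|\le K\eps\,1\{|v|>\delta_f\}+1\{|v-w|>\eps\}.
\end{equation}
We write $\psi_x(f,Y)=\E f(\cX(Y)/x)/T(x)$.

\section{Regular variation}\label{sec:rv}
\begin{proposition}\label{prop:hom}
For every test function $f$, every $Y\in\cK$ and every $h\in\R$, the quantity $\psi_x(f,Y)$ is bounded as $x\to\infty$, and
\[
\psi_x(f(e^h\,\cdot),Y)=e^{\alpha h}\psi_x(f,Y)+o(1).
\]
\end{proposition}
\begin{proof}
Assume $h\neq0$. Put $t=\log x$, $s=\alpha-1/t$, $m=\lceil t^{3/4}\rceil$ and $k=\lceil t^{1/20}\rceil$. By Lemma \ref{lem:rough} and \eqref{eq:T}, $T(x)\ge x^{-\alpha}t^{-K}$.

\medskip\noindent\textbf{Step 1: truncating the memory.}
Take independent standard normal vectors $N_{n,i}\in\R^{d^2}$, for $0\le n<m$ and $0\le i<k$. Let $F_0=Y$ and $F_n=0$ for $n<0$, and define
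\[
\zeta_{n+1}=R_{n+1}\sum_{i<k}\big(\cA^*\cB^{*i}(F_{n-i})\big)^{1/2}N_{n,i},\qquad F_{n+1}=\zeta_{n+1}\zeta_{n+1}',\qquad \wt Y_n=\sum_{i<k}\cB^{*i}(F_{n-i}).
\]
Then $\wt Y_0=Y$. Given the past and $R_{n+1}$, the vector $\zeta_{n+1}$ is $N(0,R_{n+1}^2\cA^*(\wt Y_n))$. So one step of the array chain from $\wt Y_n$ leads to
\[
\cB^*(\wt Y_n)+F_{n+1}=\wt Y_{n+1}+\Delta_{n+1},\qquad\Delta_{n+1}=\cB^{*k}(F_{n+1-k})\ge0 .
\]
By Lemma \ref{lem:dual}, $\tr(G_{n-j}\wt Y_j^{aa})$ is stochastically decreasing in $j$. For $n\le m$ this gives
\begin{equation}\label{eq:tildemom}
\E\|\wt Y_n\|^p\le K^m,\qquad\E\|\wt Y_n\|^s\le t^K,\qquad\E|\cX(\wt Y_n)|^s\le t^K.
\end{equation}
The map $\cB^*$ has spectral radius less than one, because $\cB^{*n}(Y_0)\le Y_n\to0$. As $F_n\le\wt Y_n$, we get $\E\|\Delta_{n+1}\|^s\le t^Ke^{-ck}$.

By Lemma \ref{lem:vec} with $\tau=1$, $\cX(\wt Y_n)$ has the law of $\cX(\wt Y_{n+1})$ plus a term of norm at most $(\|\wt Y_n\|+\|H\|\|\Delta_{n+1}\|)|N^\circ|$. Apply \eqref{eq:lip} with $\eps=e^{-\sqrt k}$, and then Markov's inequality:
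\[
\big|\E f(\cX(\wt Y_n)/x)-\E f(\cX(\wt Y_{n+1})/x)\big|\le t^Kx^{-\alpha}\big(\eps+\eps^{-\alpha}e^{-ck}\big)+K^m(\eps x)^{-p}.
\]
Sum over $n<m$ and put $\wt X=\cX(\wt Y_m)$. For every fixed test function we obtain
\begin{equation}\label{eq:approx}
\E f(\cX(Y)/x)=\E f(\wt X/x)+o(T(x)).
\end{equation}

\noindent\textbf{Step 2: changing the scale.}
Let $\phi(n)=\min\{1,\max(n,0)/(m-k)\}$ and $\omega_{n,i}=\phi(n+1)-\phi(n-i)$, so that $0\le\omega_{n,i}\le2k/m$. For $b\in\R$, replace each $N_{n,i}$ by $e^{b\omega_{n,i}}N_{n,i}$. By induction, $F_n$ is then multiplied by $e^{2b\phi(n)}$. Only indices with $\phi(n)=1$ enter $\wt Y_m$, so $\wt X$ is multiplied by exactly $e^b$.

List the $mkd^2$ coordinates of the $N_{n,i}$ as $g_j$, with their weights $\omega_j$. Comparing Gaussian densities gives
\[
\E f(e^b\wt X/x)=\E[\Lambda_bf(\wt X/x)],\qquad\log\Lambda_b=\sum_j\Big(-b\omega_j+\tfrac12(1-e^{-2b\omega_j})g_j^2\Big).
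\]
Let $J=\sum_j\omega_j(g_j^2-1)$ and $\Gamma=\{\sum_jg_j^2\le t^{11/10}\}$. On $\Gamma$ we have $\sum_j\omega_j^2g_j^2=O(t^{-3/10})$. By Taylor's formula,
\begin{equation}\label{eq:LR}
\log\Lambda_b=bJ+O(t^{-1/10})\quad\text{on $\Gamma$, uniformly in }|b|\le t^{1/10}.
\end{equation}
Moreover, since $\E e^{g_j^2/4}=\sqrt2$ and $mk=O(t^{4/5})$,
\[
\E[\Lambda_h;\Gamma^c]\le\P\Big(2\sum_jg_j^2>t^{11/10}\Big)\le2^{mkd^2/2}\exp(-t^{11/10}/8)=o(T(x)).
\]
Take $b=\operatorname{sign}(h)\,t^{1/10}$ and $\theta=h/b$, which is positive and tends to zero. By \eqref{eq:LR} and H\"older's inequality,
\begin{align*}
\E f(e^h\wt X/x)&\le(1+o(1))\,\E[e^{hJ}f(\wt X/x);\Gamma]+o(T(x))\\
&\le(1+o(1))\big(\E f(\wt X/x)\big)^{1-\theta}\big(2\,\E f(e^b\wt X/x)\big)^\theta+o(T(x)).
\end{align*}
Markov's inequality and \eqref{eq:tildemom} give $\E f(e^b\wt X/x)\le t^Kx^{-\alpha}e^{\alpha b}\le t^{K'}T(x)e^{\alpha b}$. Since $t^{K'\theta}\to1$, we conclude from \eqref{eq:approx} that
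\begin{equation}\label{eq:convex}
\psi_x(f(e^h\,\cdot),Y)\le(e^{\alpha h}+o(1))\big(\psi_x(f,Y)+o(1)\big)^{1-\theta}+o(1).
\end{equation}

\noindent\textbf{Step 3: conclusion.}
Apply \eqref{eq:convex} with $Y=Y_*$, $e^h=4$ and $1\{|v|\ge2\}\le f\le1\{|v|>1\}$. This gives $T(x/2)=O(T(x))$. By \eqref{eq:T}, $\psi_x(f,Y)$ is then bounded for every $f$ and $Y$. So \eqref{eq:convex} becomes $\psi_x(f(e^h\cdot),Y)\le e^{\alpha h}\psi_x(f,Y)+o(1)$. Applying this to $f(e^h\cdot)$ and $-h$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\lambda,\eta>0$, $e^h=(1+\eta)/\lambda$ and $1\{|v|\ge1+\eta\}\le f\le1\{|v|>1\}$. Proposition \ref{prop:hom} gives
\[
T(\lambda x)\le\E f(e^h\cX(Y_*)/x)\le(e^{\alpha h}+o(1))T(x).
\]
Hence $\limsup T(\lambda x)/T(x)\le\lambda^{-\alpha}$ for every $\lambda>0$. Using this also for $1/\lambda$ shows that $T$ is regularly varying with index $-\alpha$.

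Now let $V(y)=\R^d$ and $T_y(x)=\P(|y'H^{1/2}N|>x)$. Start the dual chain at $yy'$. By Theorem \ref{thm:stat}, $y'Hy$ stochastically dominates each $\tr(HY_j)$. Lemma \ref{lem:reach} then gives $\P(y'Hy>z)\ge c\,\P(c\|H\|^2>z)$ for all $z>0$. Multiplying by an independent squared normal variable and using the regular variation of $T$, we get $T_y\asymp T$. The argument of the previous paragraph, with test functions depending only on $y'v$, therefore applies to $T_y$. Finally $X\eqd RH^{1/2}N$, and Breiman's lemma gives
\begin{equation}\label{eq:LT}
\P(|X|>x)\sim\E R^\alpha\,T(x),\qquad\P(y'X>x)\sim\tfrac12\E R^\alpha\,T_y(x).
\end{equation}
This proves (i), and shows that $L(x)\asymp x^\alpha T(x)$ in both cases.
\end{proof}

\section{The slowly varying factor}\label{sec:L}
Let $U$ be the sum of all invariant subspaces on which $\kappa(\alpha)<1$, and let $P$ be the orthogonal projection on $U$. By \eqref{eq:mono}, $\kappa(\alpha)<1$ on $U$ as well. We decrease $p>\alpha$ so that $\kappa(p)<1$ on $U$. Then $\E\tr(PH)^{p/2}<\infty$ by Theorem \ref{thm:stat}. For $Y\in\cK$, let $\bar Y$ be the array with blocks $(I-P)Y^{ab}(I-P)$.

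Fix $p'\in(\alpha,p)$. Potter's bounds (Bingham et al., 1987, Theorem 1.5.6) give
\begin{equation}\label{eq:potter}
T(x/\lambda)\le K\lambda^{p'}T(x),\qquad T(\lambda x)\le K\lambda^{-\alpha/2}T(x),\qquad x,\lambda\ge1.
\end{equation}
In this section the array chain starts at $Y_*$. For $z\ge\|Y_*\|$, let $\tau=\tau_z$ be the first $n$ with $\sum_{i\le n}\|Y_i\|^2>z^2$. Applying Theorem \ref{thm:stat} to the diagonal blocks, we get $\P(\sigma>v)\le KT(v)$ for all $v>0$. Since $\sigma_\tau\le\min(\sigma,z)$, it follows from \eqref{eq:over} and \eqref{eq:potter} that
\begin{equation}\label{eq:fp}
\P(\tau<\infty)\le KT(z),\qquad\E\big[\|Y_\tau\|^p+\sigma_\tau^p\big]\le Kz^pT(z).
\end{equation}

\begin{lemma}\label{lem:nondeg}
There is $\delta>0$ such that $\P(\|\bar Y_\tau\|>\delta z,\ \|Y_\tau\|\le z/\delta)\ge cT(z)$ for large $z$.
\end{lemma}
\begin{proof}
From $Y^{aa}\le2PY^{aa}P+2\bar Y^{aa}$ we get $|\cX(Y)|\le2\|Y\|\tr(PH)^{1/2}|N|+2\|\bar Y\|\Theta$. By Lemma \ref{lem:vec}, \eqref{eq:fp} and Markov's inequality, for all $\lambda,\delta>0$,
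\[
T(\lambda z)\le K\lambda^{-p}T(z)+\P(\|\bar Y_\tau\|>\delta z)+KT(z)\,\P\big(\Theta>\lambda/(4\delta)\big).
\]
Also $\P(\|Y_\tau\|>z/\delta)\le K\delta^pT(z)$. Since $T(\lambda z)\sim\lambda^{-\alpha}T(z)$, the claim follows by choosing first $\lambda$ large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:harm}
Let $f$ be a test function. Every sequence $x_j\to\infty$ has a subsequence along which $\psi_{x_j}(f,\cdot)$ converges locally uniformly on $\cK$. The limit $\psi$ is continuous and satisfies
\[
\psi(\lambda^2Y)=\lambda^\alpha\psi(Y),\qquad\psi(Y_*)=\E\psi(Y_{\tau_z})\quad\text{for all }\lambda>0,\ z\ge\|Y_*\|.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:T} and \eqref{eq:potter}, $\psi_x(f,Y)\le K(1+\|Y\|^p)$ for $x\ge1$. Suppose that $-\eps I\le Y-Y^\circ\le\eps I$ with $\eps\le1$. The square root is $\frac12$-H\"older in operator norm, so $|\cX(Y)-\cX(Y^\circ)|\le\eps^{1/2}\Theta$. Split according to whether $\Theta>\eps^{-1/4}x$. For $Y,Y^\circ$ in a bounded set, \eqref{eq:potter} then gives
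\[
|\psi_x(f,Y)-\psi_x(f,Y^\circ)|\le K(\eps^{1/4}+\eps^{\alpha/8}).
\]
So the Arzel\`a--Ascoli theorem applies. Homogeneity of the limit is Proposition \ref{prop:hom}. By Lemma \ref{lem:vec}, \eqref{eq:lip} and \eqref{eq:fp}, for $x\ge1$ and $\eps\le\delta_f$,
\begin{equation}\label{eq:stop}
\big|\E f(\cX(Y_*)/x)-\E f(\cX(Y_\tau)/x)\big|\le K\eps T(x)+K\Big(\frac z{\eps x}\Big)^pT(z).
\end{equation}
Divide by $T(x)$, let $x\to\infty$ along the subsequence using dominated convergence, and then let $\eps\downarrow0$. This proves the last identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $f\ge1\{|v|\ge1\}$ and a limit $\psi$ from Lemma \ref{lem:harm}. By \eqref{eq:fp} and H\"older's inequality,
\[
1\le\psi(Y_*)=\E\psi(Y_\tau)\le K\E\|Y_\tau\|^\alpha\le Kz^\alpha T(z).
\]
This is the lower bound.

For the upper bound, Lemma \ref{lem:nondeg} gives $T(z)\le K\P(\sup_n\|\bar Y_n\|>\delta z)$. Each $(\bar Y_n^{aa})$ is a dual chain for the model with matrices compressed to $U^\perp$. That model has $r$ critical blocks. Its first block is critical, by the maximality of $U$ and Lemma \ref{lem:mom}(a). Let $m=\lceil K\log z\rceil$. By Lemma \ref{lem:mom}(c), the times $n\le m$ contribute $O(m^\beta z^{-\alpha})$ to the probability. The remaining times contribute $O(z^{-\alpha/2}\sum_{n>m}u_n(\alpha/2))$, which is $O(z^{-\alpha})$ if $K$ is large.
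\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
If $x^\alpha T(x)\to\infty$, then $L(x)\to\infty$. Suppose instead that $x_j^\alpha T(x_j)$ has a finite limit along some sequence $x_j\to\infty$.

We first show that $x^\alpha T(x)$ is bounded. Take $f\ge1\{|v|\ge1\}$ and a limit $\psi$ along a subsequence of $(x_j)$. If $\bar Y\ne0$, then $Y^{aa}\ge vv'$ for some $a$ and some $v\notin U$. The subspace $V(v)$ satisfies Assumption \ref{ass} with the same $\alpha$. The lower bound in (ii), applied to $V(v)$, gives $\P(|\cX(Y)|>x)\ge T_v(x)\ge cx^{-\alpha}$. Hence $\psi(Y)>0$. By continuity, $\psi\ge c$ on the compact set $\{\|\bar Y\|\ge\delta,\ \|Y\|\le1/\delta\}$. Lemmas \ref{lem:nondeg} and \ref{lem:harm} now give $\psi(Y_*)\ge cz^\alpha T(z)$, as claimed.

Next let $f$ be any test function, and put $\varphi_x(Y)=x^\alpha\E f(\cX(Y)/x)$. Then $\varphi_x(Y)\le K\|Y\|^\alpha$ for all $x>0$. Along a subsequence of $(x_j)$, which we relabel, $\varphi_{x_j}$ converges locally uniformly to a function $\varphi$ with the properties in Lemma \ref{lem:harm}. For $x=x_jz$ we have
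\[
x^\alpha\E f(\cX(Y_\tau)/x)=z^\alpha\E\varphi_{x_j}(Y_\tau/z^2),\qquad\varphi(Y_*)=z^\alpha\E\varphi(Y_\tau/z^2).
\]
By \eqref{eq:fp}, both $z^\alpha\P(\tau<\infty)$ and $z^\alpha\E\|Y_\tau/z^2\|^p$ are bounded in $z$. Together with \eqref{eq:stop}, this gives for all $j$, $\eps\le\delta_f$ and $\lambda\ge1$,
\[
\limsup_{x\to\infty}|\varphi_x(Y_*)-\varphi(Y_*)|\le K\Big(\eps+\eps^{-p}x_j^{\alpha-p}+\sup_{\|Y\|\le\lambda}|\varphi_{x_j}(Y)-\varphi(Y)|+\lambda^{\alpha-p}\Big).
\]
Let $j\to\infty$, and then $\eps\downarrow0$ and $\lambda\to\infty$. Thus $\varphi_x(Y_*)$ converges. By dominated convergence, so does
\[
x^\alpha\E f(X/x)=\E[R^\alpha\varphi_{x/R}(Y_*)].
\]
As $x^\alpha\P(|X|>x)$ is bounded and test functions determine measures on $\R^d\setminus\{0\}$, the measures $x^\alpha\P(X/x\in\cdot)$ converge. The limit is homogeneous, and it is nonzero by (ii). By homogeneity, $\{|v|>1\}$ and $\{y'v>1\}$ are continuity sets, so $L$ converges.
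\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
We have $\sum_n\P(\|Y_n\|>z)\asymp T(z)$ for $z\ge1$. The upper bound follows from \eqref{eq:occ} and \eqref{eq:potter}, and the lower bound from Lemma \ref{lem:nondeg}. Hence
\[
\int_1^x\frac{L(z)}z\,dz\asymp\sum_n\E\big[\min(\|Y_n\|,x)^\alpha-1\big]_+ .
\]
The $n$th term is at most $K\min\{u_n(\alpha),\,x^{\alpha/2}u_n(\alpha/2)\}$. The second of these bounds has a bounded sum over $n>K\log x$, which gives the upper estimate. For $v\ge0$ and $x\geq 1$,
\[
[\min(v,x)^\alpha-1]_+\ge v^\alpha-x^{\alpha-p}v^p-v^{\alpha/2}.
\]
So the $n$th term is at least $cu_n(\alpha)-Kx^{\alpha-p}u_n(p)-Ku_n(\alpha/2)$. The subtracted terms have a bounded sum over $n\le c\log x$, while $u_n(\alpha)\ge1$. This gives the lower estimate. The last assertion follows from (iii).
\end{proof}

\section{Examples}\label{sec:ex}
In all examples $q=1$, and $g$ denotes a standard normal variable.

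\begin{example}
Suppose that all $A_j$ and $B_j$ are upper triangular. Put $a_i^2=\sum_j(A_j)_{ii}^2$ and $b_i^2=\sum_j(B_j)_{ii}^2$. The blocks are one-dimensional, with
\[
\kappa_i(s)=\E(b_i^2+a_i^2R^2g^2)^{s/2}.
\]
The index of $y'X$ is the smallest root among the blocks of $V(y)$. For diagonal matrices, Corollary \ref{cor} gives an exact power tail whose index is the smallest root among the $i$ with $y_i\ne0$, whether or not there are ties.

Example 6.5 of MP is a triangularizable pair with two distinct indices, for which one ordering of the indices was left undecided. There $V(e_1)=V(e_2)=\R^2$ and $r=1$. So both components have exact power tails with the smaller index.
\end{example}

In the next two examples the noise is Gaussian, $B_j=0$, and $\lambda>0$ satisfies $\E|\lambda g|^\alpha=1$. Stationarity follows from Lemma \ref{lem:mom}(a) and Theorem \ref{thm:stat}.

\begin{example}[The exponent $\beta$ is optimal]
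For each $\alpha$ we give a model with $r=d$ and $u_n(\alpha)\ge cn^\beta$ for large $n$. By Theorem \ref{thm:main}(iv), $L(x)$ is then not $o((\log x)^\beta)$.

For $\alpha\ge1$, take $l=1$ and let $A_1$ be a $d\times d$ Jordan block with eigenvalue $\lambda$. Then $u_n(\alpha)\asymp(\E|g|^\alpha)^n\|A_1^n\|_{\rm op}^\alpha\asymp n^{(d-1)\alpha}$.

For $\alpha<1$, let the $A_j'$ be the matrices $\lambda e_ie_i'$ and $\lambda e_ie_{i-1}'$, and start from $\zeta_0=e_1$. Write $v_i$ for the coordinates of $\zeta_n$, with $v_0=0$. Given $\zeta_n$, the coordinates of $\zeta_{n+1}$ are independent $N(0,\lambda^2(v_i^2+v_{i-1}^2))$. So $m_i(n)=\E|v_i|^\alpha$ satisfies
\[
m_i(n+1)=\E(v_i^2+v_{i-1}^2)^{\alpha/2}.
\]
Subadditivity gives $m_i(n)\le K(n+1)^{i-1}$. For $i\ge2$ put $k_i(n)=\E|v_iv_{i-1}|^{\alpha/2}$ and $\theta=(\E|\lambda g|^{\alpha/2})^2<1$. Subadditivity and the Cauchy--Schwarz inequality give $k_i(n+1)\le\theta k_i(n)+K(n+1)^{i-2}$, so $k_i(n)\le K(n+1)^{i-2}$. For every $D>0$ there is $c_D>0$ with
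\[
m_i(n+1)-m_i(n)\ge c_D\,\E\big[|v_{i-1}|^\alpha;\,|v_i|\le D|v_{i-1}|\big]\ge c_D\big(m_{i-1}(n)-D^{-\alpha/2}k_i(n)\big).
\]
Since $m_1=1$, induction on $i$ with $D$ large gives $m_i(n)\ge cn^{i-1}$ for large $n$. Thus $u_n(\alpha)\ge cn^{d-1}$.
\end{example}

\begin{example}[No power of the logarithm]\label{ex:nolog}
Let $d=3$, $\alpha=3/2$ and $y=e_1$, and take
\[
A_1'=\lambda(e_1e_1'+e_3e_3'),\quad A_2'=\mu e_2e_2',\quad A_3'=e_2e_1',\quad A_4'=e_3e_2',
\]
where $\mu^2\,\E|\lambda g|^{-1/2}=1$. Put $a_n=\lambda g_{1,n}$ and $b_n=\mu g_{2,n}$. Let $\wt\E$ be the expectation under which the law of each $a_n$ is reweighted by $|a_n|^\alpha$. Then $\wt\E a_n^{-2}<\infty$ and $\wt\E(b_n/a_n)^2=1$. Hence $\wt\E|b_n/a_n|^\theta<1$ for $0<\theta<2$, and in particular $\E|b_n|^\alpha<1$. So $V(y)=\R^3$, the index is $3/2$, and $r=2$.

Starting from $\zeta_0=e_1$, we have $\zeta_n=a_1\cdots a_n(1,w_n,z_n)'$ with
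\[
w_{n+1}=(b_{n+1}w_n+g_{3,n+1})/a_{n+1},\qquad z_{n+1}=z_n+g_{4,n+1}w_n/a_{n+1}.
\]
For $0<\theta<2$ the moments $\wt\E|w_n|^\theta$ are bounded. The variable $z_n$ is conditionally Gaussian with variance $Q_n=\sum_{i<n}w_i^2/a_{i+1}^2$. By Lemma \ref{lem:reach},
\[
u_n(\alpha)\asymp1+\wt\E Q_n^{3/4}.
\]
For $3/2\le\theta<2$ we have $\wt\E Q_n^{3/4}\le(\wt\E Q_n^{\theta/2})^{3/(2\theta)}\le Kn^{3/(2\theta)}$.

On the other hand, let $w_n^\circ$ be the stationary solution of the recursion for $w_n$ under the new measure. Then $w_n-w^\circ_n\to0$ almost surely. Also $\wt\E(w_n^\circ)^2=\infty$, since a finite value would equal itself plus $\wt\E a_n^{-2}$. The ergodic theorem gives $Q_n/n\to\infty$ almost surely, and Fatou's lemma gives $u_n(\alpha)/n^{3/4}\to\infty$.

By Theorem \ref{thm:main}(iv), the ratio $(\log x)^{-7/4}\int_1^xL(z)\,dz/z$ tends to infinity, but is $O((\log x)^\eta)$ for every $\eta>0$. Therefore $L(x)\asymp(\log x)^b$ holds for no $b$.
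\end{example}

\section{Concluding remarks}\label{sec:end}
Several questions are left open. When $L$ is unbounded, we bound it pointwise and estimate its logarithmic average, but we do not give an asymptotic equivalent. Example \ref{ex:nolog} shows that powers of $\log x$ would not be enough for this. In the same case, Proposition \ref{prop:hom} shows that every subsequential limit of $\P(X/x\in\cdot)/\P(|X|>x)$ is homogeneous, but we have not shown that the limit is unique. Finally, the proof uses the Gaussian factor of the noise. It does not cover non-elliptical noise, nor the conjecture of Matsui and \'Swi\k{a}tkowski (2018) for general triangular SREs.

\section*{Appendix: Proofs of Lemma \ref{lem:mom} and Proposition \ref{prop:exist}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
For an irreducible family, Lemma \ref{lem:reach} gives $\E_Y\|Y_n\|^s\ge c\|Y\|^su_n(s)$ for all $Y$. Hence $u_{n+m}\ge cu_nu_m$, and so
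\begin{equation}\label{eq:irr}
\kappa(s)^n\le u_n(s)\le K\kappa(s)^n .
\end{equation}

In general, let $W$ be the smallest nonzero subspace of the chain. In this proof $P$ is the projection on $W$, $\bar P=I-P$ and $\bar Y=\bar PY\bar P$. Since $\bar PA_j'=\bar PA_j'\bar P$, and likewise for $B_j$, the sequence $(\bar Y_n)$ is a dual chain for the matrices compressed to $W^\perp$. Let $u_n^W$ and $\bar u_n$ be the moments of the restricted and the compressed model. Both are at most $u_n$.

Put $\nu=\min(1,s)$ and $[\![\eta]\!]=(\E|\eta|^s)^{\nu/s}$, which is subadditive in $\eta$. Let $a_n,a_n^W,\bar a_n$ be the $(\nu/s)$th powers of $u_n(s),u_n^W(s),\bar u_n(s)$. Define $\chi_n(Y)=\E_{PYP}\|Y_n\|^s$.

By two applications of Lemma \ref{lem:dual}, $\E_Y\chi_n(Y_1)=\E\tr(SY)^{s/2}$ for a random psd matrix $S$ whose law does not depend on $Y$. The triangle inequality for the Frobenius norm gives
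\[
\tr(SY)^{1/2}\le\tr(SPYP)^{1/2}+\tr(S\bar Y)^{1/2}.
\]
We have $\E_{PYP}\chi_n(Y_1)=\chi_{n+1}(Y)$ because $W$ is invariant, and $\E_{\bar Y}\chi_n(Y_1)\le Ku_n^W\|\bar Y\|^s$. Therefore
\[
\big(\E_Y\chi_n(Y_1)\big)^{\nu/s}\le\chi_{n+1}(Y)^{\nu/s}+Ka_n^W\|\bar Y\|^\nu .
\]
Let $Y_0\le I$, and let $\tau\le m$ be a stopping time. Put $D_n=\chi_{m-n}(Y_n)^{1/s}$. Conditioning on the past at time $n$ and using Minkowski's inequality in $L^{s/\nu}$, we get
\[
[\![D_{\tau\wedge(n+1)}]\!]\le[\![D_{\tau\wedge n}]\!]+Ka^W_{m-1-n}\,\bar a_n .
\]
Summing over $n<m$ gives
\begin{equation}\label{eq:rec}
[\![D_\tau]\!]\le a_m^W+K\sum_{n<m}\bar a_n\,a^W_{m-1-n}.
\end{equation}

Take $\tau=m$ and $Y_0=I$. Since $\|Y_m\|\le D_m+\|\bar Y_m\|$, we obtain
\[
a_m\le\bar a_m+a_m^W+K\sum_{n<m}\bar a_n\,a^W_{m-1-n}.
\]
Induction on the number of blocks gives (a). Now let $s=\alpha$. By \eqref{eq:irr}, $a_n^W$ is bounded if $W$ is critical and decays geometrically otherwise. The same induction shows that $a_n$ decays geometrically if no block is critical, and that $a_n\le K(n+1)^{r-1}$ otherwise. As $\alpha/\nu=\max(1,\alpha)$ and $u_n(\alpha)\ge\kappa(\alpha)^n=1$, this proves (b).

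For (c), $W$ is critical, so $a_n^W\le K$ and $\chi_n(Y)\ge c\|PYP\|^\alpha$. The compressed model has $r-1$ critical blocks, so $\sum_{n\le m}\bar a_n\le Km^{r-1}$. Let $\tau$ be the first $n$ with $\|Y_n\|>z$, capped at $m$. Then $\|Y_\tau\|\le KD_\tau+\sum_{n\le m}\|\bar Y_n\|$, and \eqref{eq:rec} gives $[\![\,\|Y_\tau\|\,]\!]\le Km^{r-1}$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Suppose that all diagonal blocks of all $A_j$ vanish. The dual chain of each block is then deterministic, so $\kappa_i(s)^{1/s}$ is constant. It is less than one by stationarity. By Lemma \ref{lem:mom}(a), $\kappa(s)<1$ for all $s<s_\infty$. Theorem \ref{thm:stat} then gives the moments.

Otherwise, work in a block where some $A_j$ is nonzero. Consider the products of the matrices $A_j',B_j'$ that contain at least one factor $A_j'$. They form a semigroup. By Levitzki's theorem, a semigroup of nilpotent matrices has a common nonzero null vector (Radjavi and Rosenthal, 2000, Chapter 2). The common null space of our products is invariant, and it is not the whole block, so it is zero. Hence some such product has spectral radius $\varrho>0$. Say it has length $n_0$ and contains $n_1\ge1$ factors $A_j'$.

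Put $\Phi_n(v)=\E_{vv'}\|Y_n\|^s=\E|G_n^{1/2}v|^s$. By monotonicity, $\Phi_{n+1}(v)\ge\Phi_n(B_j'v)$. Also $\Phi_{n+1}(v)\ge\E|G_n^{1/2}\zeta|^s$ with $\zeta=R\sum_ig_iA_i'v$ independent of $G_n$. Projecting $G_n^{1/2}\zeta$ on the direction of $G_n^{1/2}A_j'v$ gives $\Phi_{n+1}(v)\ge\E|Rg|^s\,\Phi_n(A_j'v)$. Iterating along powers of the chosen product, we get
\[
\kappa(s)^{n_0}\ge(\E|Rg|^s)^{n_1}\varrho^s .
\]
Since $(\E|Rg|^s)^{1/s}\to\infty$ as $s\uparrow s_\infty$, we have $\kappa(s)>1$ for some $s<s_\infty$. As $\kappa<1$ near zero and $\kappa$ is continuous on $(0,s_\infty)$, it takes the value one there.
\end{proof}

\end{document}
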